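\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ka}{\mathcal{K}}
\newcommand{\cp}{\operatorname{Cap}_p}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{deph}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{A short proof of the reverse Khas'minskii condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Valtorta proved in \textit{Reverse Khas'minskii condition} (Math. Z. 270, 2012) that every $p$-parabolic Riemannian manifold carries an exhaustion function which vanishes on a given $p$-regular compact set and is $p$-superharmonic outside it. His proof and its later variants produce this function by solving obstacle problems or by related variational arguments. We show that it can be written down explicitly: on each shell of a rapidly growing exhaustion, it is the minimum of two $p$-harmonic functions obtained from capacity potentials by adding constants. The proof covers every $p>1$ and gives a function with finite $p$-Dirichlet integral.
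\end{abstract}

A Riemannian manifold $R$ is called $p$-parabolic when all of its compact subsets have vanishing $p$-capacity. A sufficient condition, which for $p=2$ goes back to Khas'minskii \cite{Kh}, is the existence of a function that is $p$-superharmonic outside a compact set and diverges at infinity. Pigola, Rigoli and Setti \cite{PRS} asked whether the condition is also necessary, and Valtorta \cite{V} showed that it is. The purpose of this note is to give a simpler proof of his theorem.

In \cite{V} the function is the limit of an increasing sequence. Each term is selected among the solutions of a further sequence of obstacle problems, whose convergence comes from the uniform convexity of $L^p$. Mari and Valtorta \cite{MV} streamlined this scheme and extended it to other quasilinear operators, and Mari and Pessoa \cite{MP} carried it over to fully nonlinear equations. On graphs, Adriani, Fischer and Setti \cite{AFS} give a variational construction starting from a divergent function of finite energy. On manifolds one could similarly use such a function as the obstacle in a single problem on an unbounded set, in the sense of Hansevi \cite{Ha}, but this still requires the existence and the interior and boundary continuity of solutions to obstacle problems.

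The proof below uses no obstacle problem, no auxiliary function of finite energy and no successive approximations. Its only ingredients are capacity potentials, which are the starting point of \cite{V} as well, and the operation of taking minima. Pasting by minima or maxima is of course a classical device, see \cite[Lemma 7.9]{HKM} or, for plurisubharmonic functions, \cite{Ri}. We have not found it used in the present way for the Khas'minskii condition.

Throughout, $1<p<\infty$ and $R$ is a connected noncompact Riemannian manifold without boundary. Completeness is not needed. We write $\D_p(f)=\int_R|\nabla f|^p\,dV$.

\begin{deph}
For a compact set $K$ contained in an open set $\Omega\subset R$, let
\[
 \cp(K,\Omega)=\inf\{\D_p(\varphi)\ :\ \varphi\in C_c^\infty(\Omega),\ \varphi=1\text{ on }K\}.
\]
The manifold $R$ is $p$-parabolic if $\cp(K,R)=0$ for all compact $K$.
\end{deph}

\begin{deph}
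A function is $p$-harmonic in an open set $\Omega$ if it is a continuous weak solution in $W^{1,p}_{loc}(\Omega)$ of $\Delta_ph=\operatorname{div}(|\nabla h|^{p-2}\nabla h)=0$. A continuous function $s$ is $p$-superharmonic in $\Omega$ if, whenever $G\Subset\Omega$ is open and $h\in C(\overline G)$ is $p$-harmonic in $G$, the inequality $h\le s$ on $\partial G$ implies $h\le s$ in $G$. For $s\in W^{1,p}_{loc}(\Omega)$ this amounts to $\Delta_ps\le0$ in the weak sense.
\end{deph}

We take for granted the following textbook facts. They are in Chapters 3, 6 and 7 of \cite{HKM}; see \cite{Ho} for the Riemannian setting.
\begin{itemize}
\item[(a)] \emph{Comparison.} If $h_1,h_2\in C(\overline\Omega)$ are $p$-harmonic in $\Omega\Subset R$ and $h_1\le h_2$ on $\partial\Omega$, then $h_1\le h_2$ in $\Omega$.
\item[(b)] \emph{Harnack's principle.} The limit of a bounded monotone sequence of $p$-harmonic functions is $p$-harmonic.
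\item[(c)] Being $p$-superharmonic is a local property, and it is preserved under the minimum of two functions.
\item[(d)] \emph{Strong minimum principle.} A nonnegative $p$-superharmonic function on a connected open set is either positive or identically zero.
\end{itemize}

A closed set is called $p$-regular if it satisfies Wiener's condition at each of its boundary points \cite[Chapter 6]{HKM}. This holds for the closure and for the complement of an open set with smooth boundary. Wiener's condition at a point is inherited by larger sets, and it guarantees that solutions of the Dirichlet problem in the complement attain their boundary values there \cite[Theorem 6.27]{HKM}. The last standard fact we need is the resulting existence of capacity potentials.

\begin{prop}\label{prop_pot}
Let $K\subset\Omega\Subset R$, with $K$ compact and $\Omega$ open, and let $K$ and $R\setminus\Omega$ be $p$-regular. There is a continuous function $h:R\to[0,1]$ in $W^{1,p}(R)$, the $p$-potential of $(K,\Omega)$, which equals $1$ on $K$ and $0$ outside $\Omega$, is $p$-harmonic in $\Omega\setminus K$ and $p$-superharmonic in $\Omega$, and satisfies $\D_p(h)=\cp(K,\Omega)$.
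\end{prop}

Section \ref{sec_pot} records what parabolicity says about these potentials. Section \ref{sec_ka} contains the proof of the theorem, and Section \ref{sec_ev} some closing comments.

\section{Capacity potentials}\label{sec_pot}

Fix a nonempty $p$-regular compact set $K$. For an open set $D\Subset R$ with smooth boundary which contains $K$, put $v_D=1-h$, where $h$ is the $p$-potential of $(K,D)$. Thus $v_D:R\to[0,1]$ is continuous, vanishes on $K$, equals $1$ outside $D$ and is $p$-harmonic in $D\setminus K$. Parabolicity enters only through the next lemma. It is well known, and we include the proof for completeness.

\begin{lemma}\label{lemma_small}
Let $R$ be $p$-parabolic. Given a compact set $C$ and $\varepsilon>0$, there is an open set $D\Subset R$ with smooth boundary, containing $K\cup C$, such that $v_D<\varepsilon$ on $C$ and $\D_p(v_D)<\varepsilon$.
\end{lemma}

\begin{proof}
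Let $\Omega_1\Subset\Omega_2\Subset\cdots$ be a smooth exhaustion of $R$ with $K\cup C\subset\Omega_1$, and let $w_n=v_{\Omega_n}$. Each test function is supported in some $\Omega_n$, so
\[
 \D_p(w_n)=\cp(K,\Omega_n)\longrightarrow\cp(K,R)=0 .
\]
By (a), the sequence $w_n$ decreases to a function $w$. This function is continuous in $R\setminus K$ by (b), and at the points of $K$ because $0\le w\le w_1$. Since $w_n\to w$ in $L^1_{loc}$ and $\nabla w_n\to0$ in $L^p$, the distributional gradient of $w$ vanishes. Hence $w$ is constant, and the constant is $0$ because $w=0$ on $K$. By Dini's theorem $w_n\to0$ uniformly on $C$, so $D=\Omega_n$ works for large $n$.
\end{proof}

\section{Khas'minskii condition}\label{sec_ka}

We first recall the direct implication, for which we refer to \cite{Kh,PRS,V}. It will not be used.

\begin{prop}[Khas'minskii condition]
A manifold that admits a $p$-superharmonic function defined outside a compact set and diverging at infinity is $p$-parabolic.
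\end{prop}

For $p=2$ the converse follows at once from Lemma \ref{lemma_small}, by summing a series of functions $v_D$. For other values of $p$, sums do not preserve $p$-superharmonicity, but we may still add constants and take minima. The idea is to start the $k$-th potential at height $k/2$. It then climbs to $k/2+1$ on the boundary of its domain. If the next domain is large enough, the next potential is still below this height there, so it takes over in the minimum before the $k$-th one stops being $p$-harmonic.

\begin{teo}\label{teo_main}
Let $R$ be $p$-parabolic, and let $K\subset R$ be a nonempty $p$-regular compact set, for instance the closure of a relatively compact open set with smooth boundary. Then there is a continuous function $\ka:R\to[0,\infty)$ which vanishes on $K$, is positive and $p$-superharmonic in $R\setminus K$, and satisfies
\[
 \lim_{x\to\infty}\ka(x)=\infty,\qquad \D_p(\ka)<\infty .
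\]
\end{teo}

\begin{proof}
Put $D_{-1}=\emptyset$. By Lemma \ref{lemma_small} we can choose successively smooth open sets $K\subset D_0\Subset D_1\Subset\cdots$ exhausting $R$, so that the functions $v_k=v_{D_k}$ satisfy
\[
 v_k<\tfrac12\ \text{ on }\overline{D}_{k-1},\qquad \D_p(v_k)<2^{-k}.
\]
Let $u_k=k/2+v_k$, and define
\begin{equation}\label{eq_def}
 \ka=\min\{u_k,u_{k+1}\}\quad\text{on } D_k\setminus D_{k-1},\qquad k=0,1,2,\dots
\end{equation}
On $\partial D_k$ we have $v_k=1$, $v_{k+1}<1/2$ and $v_{k+2}\ge0$, which gives
\begin{equation}\label{eq_key}
 u_{k+1}<\tfrac k2+1=u_k\le u_{k+2}\quad\text{on }\partial D_k .
\end{equation}
By continuity, the formulas \eqref{eq_def} for the two sides of $\partial D_k$ both reduce to $\ka=u_{k+1}$ in a neighborhood of $\partial D_k$, and $u_{k+1}$ is $p$-harmonic near $\partial D_k$. Every point that lies on none of these boundaries belongs to one of the open sets $D_k\setminus\overline D_{k-1}$, where $u_k$ and $u_{k+1}$ are both $p$-harmonic off $K$. Therefore $\ka$ is continuous on $R$ and, by (c), $p$-superharmonic in $R\setminus K$.

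It is clear from \eqref{eq_def} that $\ka=0$ on $K$ and that $\ka\ge k/2$ outside $D_{k-1}$, so $\ka$ is nonnegative and diverges at infinity. Being locally one of the $u_k$ or the minimum of two of them, $\ka$ belongs to $W^{1,p}_{loc}(R)$, and at almost every point its gradient is one of the $\nabla v_k$. Hence $\D_p(\ka)\le\sum_k\D_p(v_k)<\infty$.

By (d), $\ka$ is positive in $R\setminus K$, except that it may vanish identically on some components $U_1,U_2,\dots$ of $R\setminus K$, necessarily contained in $D_0$. If there are any, let $h_i$ be the $p$-potential of $(B_i,U_i)$, where $B_i\subset U_i$ is a small closed ball. Proposition \ref{prop_pot} applies because $\partial U_i\subset\partial K$, and $h_i>0$ in $U_i$ by (d). Now add to $\ka$ the series $\sum_ic_ih_i$, with $c_i=2^{-i}(1+\|\nabla h_i\|_p)^{-1}$, which converges uniformly and in $W^{1,p}(R)$. This replaces $\ka$ by $c_ih_i$ on $U_i$ and changes nothing elsewhere, so the new function has all the required properties.
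\end{proof}

\begin{rem}
On $D_k$ we have $u_j\ge k/2+1\ge u_k$ for all $j\ge k+2$. So \eqref{eq_def} can also be written as a single formula:
\[
 \ka(x)=\min\big\{\,k/2+v_k(x)\ :\ k\ge0,\ x\in D_k\,\big\}.
\]
\end{rem}

\begin{rem}
The divergence of $\ka$ can be made as slow as we like. Let $g:R\to[1,\infty)$ be continuous and divergent at infinity, and choose each $D_k$ so that it contains the compact set $\{g\le(k+3)/2\}$. Then $\ka\le1$ on $D_0$ and $\ka\le(k+3)/2$ on $D_{k+1}\setminus D_k$, so $\ka\le g$ everywhere.
\end{rem}

\section{Other operators and Evans potentials}\label{sec_ev}

The step from \eqref{eq_key} to a continuous exhaustion that is a supersolution off $K$ uses neither the homogeneity nor the variational structure of $\Delta_p$. It requires only that the class of continuous supersolutions be local, and closed under minima and under the addition of positive constants. For any operator with these three properties, formula \eqref{eq_def} therefore gives such an exhaustion, as soon as one has solutions $v_D$ that are small on a prescribed compact set as in Lemma \ref{lemma_small}.

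An Evans potential is an exhaustion which is $p$-harmonic outside $K$, and not only $p$-superharmonic. For $p=2$ its existence on parabolic manifolds is classical \cite{SN}. For $p\ne2$ the question was discussed in \cite{V} and is listed as open in the survey \cite{MP2}. We make no claim about it here: the function \eqref{eq_def} can fail to be $p$-harmonic in $R\setminus K$, although only at those points of the shells $D_k\setminus\overline D_{k-1}$ where $u_k=u_{k+1}$.

\end{document}
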